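\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[The Kimoto--Wakayama supercongruence at prime powers]{The Kimoto--Wakayama supercongruence at prime powers: proof and refinement of the Long--Osburn--Swisher conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be the sum of the squares of the first $n$ Ap\'ery-like numbers of Kimoto and Wakayama, and let $p$ be an odd prime. Long, Osburn and Swisher determined $S_p$ modulo $p^3$ and conjectured that $S_{p^r}\equiv(-1)^{(p-1)/2}S_{p^{r-1}}\pmod{p^{3r}}$. We prove this conjecture, with $p^{r-1}$ replaced by an arbitrary positive integer $N$. For $p\ge7$ we also determine $S_{pN}-(-1)^{(p-1)/2}S_N$ modulo $(pN)^5\Z_p$ in terms of two $p$-adic $L$-values. Already for $N=1$ this sharpens Liu's congruence modulo $p^4$. We prove corresponding results for Z.-W. Sun's polynomials $s_k(x)$ at every $p$-adic integer $x$.
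\end{abstract}

\maketitle

\section{Introduction}

Following Z.-W. Sun \cite{ZWSun}, put
\[
s_k(t)=\sum_{j=0}^k\binom kj\binom tj\binom{t+j}j,\qquad\text{and let}\qquad S_n(t)=\sum_{k=0}^{n-1}s_k(t)^2 .
\]
The numbers
\[
J_k=s_k(-\tfrac12)=\sum_{j=0}^k(-1)^j\binom{-1/2}{j}^2\binom kj
\]
are the Ap\'ery-like numbers $\tilde J_2(k)$ of Kimoto and Wakayama \cite{KW}. They arise from the spectral zeta function of the non-commutative harmonic oscillator. Write
\[
S_n=S_n(-\tfrac12)=\sum_{k=0}^{n-1}J_k^2 .
\]

Throughout, $p$ is an odd prime and $\chi=(-1)^{(p-1)/2}$. Congruences between numbers are $p$-adic: $A\equiv B\pmod C$ means $A-B\in C\Z_p$. Note that $s_k(\Z_p)\subset\Z_p$. We write $B_k$, $B_k(t)$ for the Bernoulli numbers and polynomials, and $E_k=2^kE_k(\frac12)$, $E_k(t)$ for the Euler numbers and polynomials.

\subsection{Previous results}

Long, Osburn and Swisher \cite{LOS} proved that
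\begin{equation}\label{eq:LOS}
S_p\equiv\chi\pmod{p^3},
\end{equation}
as conjectured in \cite{KW}, and that $S_p(\frac{p-1}2)\equiv\chi\pmod{p^3}$ for $p\ge5$. They observed numerically, and left open, the generalization
\begin{equation}\label{eq:conj}
S_{p^r}\equiv\chi\,S_{p^{r-1}}\pmod{p^{3r}}\qquad(p\ge3,\ r\ge1).
\end{equation}
The strongest refinement of \eqref{eq:LOS} known to us was conjectured by Z.-W. Sun and proved by Liu \cite{Liu}:
\begin{equation}\label{eq:Liu}
S_p\equiv\chi\,(1-7p^3B_{p-3})\pmod{p^4}\qquad(p\ge5).
\end{equation}

For a general argument $X=a+px\ne-\frac12$, where $0\le a\le p-1$ and $x\in\Z_p$, one has
\begin{equation}\label{eq:WW}
S_p(X)\equiv(-1)^a\,\frac{p(2x+1)}{2X+1}\pmod{p^3}\qquad(p\ge5).
\end{equation}
Z.-W. Sun \cite{ZWSun} conjectured this, and proved it modulo $p^2$ for $X\not\equiv-\frac12\pmod p$. Wang and Wang \cite{WW} proved the conjecture. Z.-H. Sun \cite{ZHSun} gave another proof for $X\not\equiv-\frac12\pmod p$ using the Christoffel--Darboux formula. Li and Z.-H. Sun \cite{LS} evaluated the two special sums $S_p(\frac12)$ and $S_p(\frac32)$ modulo $p^5$.

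All these results concern sums of length $p$. We know of no earlier proof of \eqref{eq:conj} for $r\ge2$.

\subsection{New results}

\begin{theorem}\label{thm:A}
For every odd prime $p$ and every integer $N\ge1$,
\[
S_{pN}\equiv\chi\,S_N\pmod{(pN)^3}.
\]
In particular, \eqref{eq:conj} is true.
\end{theorem}

We can also give the next two terms. Put $k_m=(p-1)p^m$, and for $p\ge5$ define the $p$-adic integers
\[
\zeta_p(3)=\tfrac12\lim_{m\to\infty}B_{k_m-2},\qquad L_p(4)=\tfrac12\lim_{m\to\infty}E_{k_m-4}.
\]
The limits exist by Kummer's congruences. They are the Kubota--Leopoldt analogues of $\zeta(3)$ and of $\sum_{j\ge0}(-1)^j(2j+1)^{-4}$.

\begin{theorem}\label{thm:B}
Let $p\ge7$, $N\ge1$ and $n=pN$. Then
\[
S_n\equiv\chi S_N-28\,\chi\,\zeta_p(3)\,n^3J_NJ_{N-1}-96\,L_p(4)\,n^4\,(J_N^2-J_{N-1}^2)\pmod{n^5}.
\]
For $p=5$ the same congruence holds modulo $n^5/5$.
\end{theorem}

For $p\ge7$ this determines $S_{p^r}-\chi S_{p^{r-1}}$ modulo $p^{5r}$. It extends \eqref{eq:Liu} in two directions.

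\begin{corollary}\label{cor}
\textup{(i)} For $p\ge7$,
\[
S_p\equiv\chi+21\chi\,p^3\Bigl(\frac{2B_{p-3}}{p-3}-\frac{B_{2p-4}}{2p-4}\Bigr)+21\,p^4E_{p-5}\pmod{p^5}.
\]
\textup{(ii)} For $p\ge5$ and $r\ge1$,
\[
S_{p^r}-\chi S_{p^{r-1}}\equiv-7\chi^r\,p^{3r}B_{p-3}\pmod{p^{3r+1}}.
\]
So if $p\nmid7B_{p-3}$, the exponent $3r$ in \eqref{eq:conj} is optimal for every $r$.
\end{corollary}

For general arguments we use the functions
\[
\cB_j(X)=\lim_{m\to\infty}B_{k_m-j}(X+1),\qquad\cE_j(X)=\lim_{m\to\infty}E_{k_m-j}(X+1)\qquad(X\in\Z_p,\ j\ge1).
\]
These limits exist by Lemma \ref{lem:BE} below.

\begin{theorem}\label{thm:C}
Let $N\ge1$, $x\in\Z_p$ and $a\in\{0,\dots,p-1\}$. Put $n=pN$, $X=a+px$ and $\eps=(-1)^a$.

\textup{(i)} For $p\ge3$,
\[
(2X+1)S_n(X)\equiv\eps\,p\,(2x+1)S_N(x)\pmod{n^3}.
\]

\textup{(ii)} For $p\ge5$,
\begin{align*}
(2X+1)S_n(X)\equiv{}&\eps\,p\,(2x+1)S_N(x)+4\eps\,n^3\cB_1(X)\,s_N(x)s_{N-1}(x)\\
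&+2n^4\cE_3(X)\bigl(s_N(x)^2-s_{N-1}(x)^2\bigr)\pmod{n^5}.
\end{align*}

\textup{(iii)} For $p\ge5$ and $a=\frac{p-1}2$, we have $S_n(X)\equiv\chi S_N(x)\pmod{n^3}$.
\end{theorem}

For $N=1$, parts (i) and (iii) recover \eqref{eq:WW} and, for $p\ge5$, both congruences of \cite{LOS}. Part (ii) with $N=1$ and $X=\frac12$ recovers the congruence $S_p(\frac12)\equiv6\chi p^3-7p^4\pmod{p^5}$ of \cite[Theorem 3.8]{LS}.

\subsection{Method}

We construct an explicit $2\times2$ matrix $\Phi$ of power series that carries $(s_N(x),s_{N-1}(x))$ to $(s_n(X),s_{n-1}(X))$. By the Christoffel--Darboux formula, the differences to be estimated are quadratic forms in $s_N(x),s_{N-1}(x)$ with coefficients taken from $\Phi^{-1}\Phi'$. The definition of $\Phi$ involves large denominators. However, $\Phi$ satisfies a difference equation which forces it to be integral and determines its leading terms.

The Christoffel--Darboux formula was applied to these sums in \cite{ZHSun}. The matrix $\Phi$ is an analogue, for a difference equation, of a Frobenius structure in the sense of Dwork (compare \cite{Dwork}). The use of compatible recurrences in two variables goes back to Ap\'ery \cite{Apery}. The link between recurrences of this type and $p$-adic $L$-values appears in the work of Beukers \cite{Beukers}. The proofs below use only standard facts on Bernoulli and Euler numbers and polynomials.

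\section{Polynomial identities}

For $k\ge0$ we have the known recurrence
\begin{equation}\label{eq:rec}
(k+1)^2s_{k+1}(t)=\bigl(2k^2+2k+1+t(t+1)\bigr)s_k(t)-k^2s_{k-1}(t).
\end{equation}
To verify it, note that $c_j=\binom tj\binom{t+j}j$ satisfies $(j+1)^2c_{j+1}+j(j+1)c_j=t(t+1)c_j$. Then multiply the identity
\[
(k+1)^2\binom{k+1}j-(2k^2+2k+1)\binom kj+k^2\binom{k-1}j=j^2\binom k{j-1}+j(j+1)\binom kj
\]
by $c_j$ and sum over $j$.

For $k\ge1$ let $V_k(t)$ be the column vector $(s_k(t),s_{k-1}(t))^T$. By \eqref{eq:rec}, the polynomials $w_k=k^2(s_k's_{k-1}-s_ks_{k-1}')$ satisfy $w_{k+1}-w_k=(2t+1)s_k^2$. This gives the Christoffel--Darboux formula
\begin{equation}\label{eq:CD}
(2t+1)S_k(t)=k^2\det\bigl(V_k'(t),V_k(t)\bigr).
\end{equation}

Define matrices $R_k(t)$ for $k\ge1$ by $R_{k+1}=A_kR_k$, where
\[
R_1(t)=\begin{pmatrix}1+t(t+1)&1\\1&0\end{pmatrix},\qquad
A_k(t)=\frac1{(k+1)^2}\begin{pmatrix}2k^2+2k+1+t(t+1)&-k^2\\(k+1)^2&0\end{pmatrix}.
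\]
The first column of $R_k$ is $V_k$, and $\det R_k=-1/k^2$. The entries of both $R_k$ and $R_k^{-1}$ are therefore polynomials in $t(t+1)$ over $\Q$. Put
\[
\mu(z)=1+2z+2z^2,\qquad
M(z)=\begin{pmatrix}\mu(z)&-2z^2\\2z^2&-\mu(-z)\end{pmatrix},\qquad
G(t)=\begin{pmatrix}1&2/t^2\\0&-1\end{pmatrix}.
\]
Note that $\det M(z)=-1$.

\begin{lemma}\label{lem:contig}
For $k\ge1$ we have $M(k/t)\,R_k(t-1)=R_k(t)\,G(t)$.
\end{lemma}

\begin{proof}
For $k=1$ both sides equal
\[
\begin{pmatrix}t^2+t+1&\mu(1/t)\\1&2/t^2\end{pmatrix}.
\]
By induction it suffices to show that $M((k+1)/t)\,A_k(t-1)=A_k(t)\,M(k/t)$. Direct multiplication shows that both products have the form
\[
\begin{pmatrix}*&-k^2(k+1)^{-2}\mu((k+1)/t)\\ \mu(k/t)&-2k^2/t^2\end{pmatrix}.
\]
Their determinants are equal and the lower right entry is nonzero, so the upper left entries agree too.
\end{proof}

The important feature is that $M(k/t)$ does not change when $(k,t)$ is replaced by $(pk,pt)$.

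\section{Power series}

Let $\Lambda=\Z_p[[y]]$ and $\cO=\Lambda[1/y]$. Let $v$ be the $p$-adic valuation, and extend it to $\cO[1/p]$ by $v(\sum c_iy^i)=\min_iv(c_i)$. Since $\cO/p\cO$ is a field, $v(fg)=v(f)+v(g)$. A congruence modulo $p^j\cO$ between elements of $\Lambda$ also holds modulo $p^j\Lambda$.

The ring $\Lambda$ is compact in the $(p,y)$-adic topology. The operators $f\mapsto f^{(i)}/i!$ preserve $\Lambda$ and are continuous. Evaluation at any point of $p\Z_p$ is also continuous.

Define operators on $\Lambda[1/p]$ by
\[
\tau f=f(y-p)=\sum_{i\ge0}(-p)^i\frac{f^{(i)}}{i!},\qquad
Wf=\sum_{i\ge0}\frac{(-p)^i}{i+1}\,\frac{f^{(i)}}{i!}.
\]
As $p$ is odd, $p^i/(i+1)$ lies in $p\Z_p$ for $i\ge1$, and it tends to $0$. So $\tau$ and $W$ act continuously on $\Lambda$ and are congruent to the identity modulo $p$. Hence $W$ and $1+\tau$ are bijections of $\Lambda$, and by compactness they are homeomorphisms.

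For a polynomial $f$, Taylor's formula gives $pWf=\int_{y-p}^yf$. Similarly,
\begin{equation}\label{eq:log}
\log(f/\tau f)=pW(f'/f)\qquad(f\in\Lambda^\times),
\end{equation}
where $\log:1+p\Lambda\to p\Lambda$ is given by the usual series. Indeed, $f(y+u)/f(y)$ lies in $1+u\Lambda[[u]]$, and its logarithm is $\sum_{i\ge0}u^{i+1}(f'/f)^{(i)}/(i+1)!$. All the series involved converge $p$-adically at $u=-p$, which gives \eqref{eq:log}.

To keep track of denominators, define for $k\ge0$
\[
\Lambda_k=\Bigl\{\sum_{i\ge0}c_iy^i\in\Lambda[1/p]\ :\ v(c_i)\ge\min(0,k-i)\text{ for all }i\Bigr\}.
\]
Thus $\Lambda\subset\Lambda_{k+1}\subset\Lambda_k$ and $p\Lambda_k\subset\Lambda_{k+1}$.

\begin{lemma}\label{lem:rings}
Let $k\ge0$ and $y_0\in p\Z_p$.
\begin{enumerate}
\item[(a)] $\Lambda_k$ is a ring, stable under $y\mapsto y+y_0$. If $f\in\Lambda_k$ then $f(y_0)\in\Z_p$.
\item[(b)] If $f\in\Lambda_{k+1}$ then $f'\in\Lambda_k$. If moreover $f(y_0)=0$, then $f/(y-y_0)\in\Lambda_k$. Likewise, if $f\in\Lambda$ and $f(y_0)=0$, then $f/(y-y_0)\in\Lambda$.
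\item[(c)] $(1+\tau)^{-1}\Lambda_k\subset\Lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi(i)=\min(0,k-i)$ satisfies $\phi(i)+\phi(j)\ge\phi(i+j)$, and $\phi(i)+i-j\ge\phi(j)$ for $i\ge j$. This gives (a).

In (b) we may translate so that $y_0=0$. The claims are then clear from the coefficients.

For (c), write $(1+\tau)^{-1}f=\sum_{i\ge0}2^{-i-1}(1-\tau)^if$. Each term lies in $\Lambda_k$. The $i$th term has valuation at least $v(f)+i$, so a tail of the series lies in $\Lambda$.
\end{proof}

From now on we fix $a\in\{0,\dots,p-1\}$ and put
\[
\eps=(-1)^a,\qquad X=a+y,\qquad x=y/p .
\]
Thus $X$ and $x$ are elements of $\Lambda[1/p]$. Numerical statements will follow by specializing $y$ to an element of $p\Z_p$. A sum or product over $i\ne a$ runs over $\{0,\dots,p-1\}\setminus\{a\}$. For such $i$, the element $X-i$ is a unit of $\Lambda$.

\begin{lemma}\label{lem:BE}
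Let $j\ge1$. As $m\to\infty$, the polynomials $pB_{k_m-j}(X+1)$ and $E_{k_m-j}(X+1)$ converge in $\Lambda$. Denote the limits by $p\cB_j$ and $\cE_j$. Then
\begin{equation}\label{eq:BE}
pW\cB_j=\sum_{i\ne a}\frac1{(X-i)^j},\qquad(1+\tau)\cE_j=2\sum_{i\ne a}\frac{(-1)^i}{(X-i)^j}.
\end{equation}
Moreover $\cB_j'=-j\cB_{j+1}$ and $\cE_j'=-j\cE_{j+1}$. If $j\le p-2$ then $\cB_j\in\Lambda_{p-2-j}$.
\end{lemma}

\begin{proof}
The identities $\int_u^{u+1}B_k(t)\,dt=u^k$ and $E_k(u+1)+E_k(u)=2u^k$ give
\[
W\bigl(pB_k(X+1)\bigr)=\sum_{i=0}^{p-1}(X-i)^k,\qquad(1+\tau)E_k(X+1)=2\sum_{i=0}^{p-1}(-1)^i(X-i)^k .
\]
In the $(p,y)$-adic topology, $y^{k_m-j}\to0$, and $f^{k_m}\to1$ for every $f\in\Lambda^\times$. Since $W$ and $1+\tau$ are homeomorphisms of $\Lambda$, we obtain the convergence and \eqref{eq:BE}. The formulas for the derivatives follow from $B_k'(t)=kB_{k-1}(t)$ and $E_k'(t)=kE_{k-1}(t)$.

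Finally, \eqref{eq:BE} gives $p\cB_j\equiv\sum_{u=1}^{p-1}(y+u)^{-j}\pmod{p\Lambda}$. The coefficient of $y^i$ on the right is $\binom{-j}i\sum_uu^{-i-j}$, which is divisible by $p$ if $i+j\le p-2$. So the coefficients of $\cB_j$ of degree at most $p-2-j$ are integral. The others have valuation at least $-1$.
\end{proof}

The values of these series on $p\Z_p$ are the numbers $\cB_j(X)$, $\cE_j(X)$ of the introduction. Recall that $B_k(\frac12)=(2^{1-k}-1)B_k$ and $E_k(\frac12)=2^{-k}E_k$, and that both vanish for odd $k$. So when $a=\frac{p-1}2$, the values at $X=-\frac12$ are
\begin{equation}\label{eq:half}
\cB_1=\cE_3=0,\qquad\text{and for $p\ge5$,}\qquad\cB_2=14\,\zeta_p(3),\quad\cE_4=32\,L_p(4).
\end{equation}

\section{The Frobenius matrix}

Fix $N\ge1$, and put $n=pN$ and $\nu=v(n)\ge1$. Define a matrix with entries in $\Lambda[1/p]$ by
\begin{equation}\label{eq:Phi}
\Phi=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}=R_n(X)\,Q\,R_N(x)^{-1},\qquad
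Q=\begin{pmatrix}1&-\eps p^2\cE_2\\0&\eps p^2\end{pmatrix}.
\end{equation}
Since $R_k$ has determinant $-1/k^2$ and first column $V_k$, we have
\begin{equation}\label{eq:PhiV}
\det\Phi=\eps,\qquad V_n(X)=\Phi\,V_N(x).
\end{equation}

For $0\le i\le p-1$ let $z_i=n/(X-i)\in n\cO$. Put
\[
z=z_a=\frac ny=\frac Nx,\qquad P=M(z_0)M(z_1)\cdots M(z_{p-1}),\qquad g=2\sum_{i=0}^{p-1}\frac{(-1)^i}{(X-i)^2}.
\]
By \eqref{eq:BE},
\begin{equation}\label{eq:g}
g=2\eps y^{-2}+(1+\tau)\cE_2 .
\end{equation}

\begin{lemma}\label{lem:diff}
We have $P\cdot\tau\Phi=\Phi\cdot M(z)$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem:contig} $p$ times gives
\[
P\,R_n(X-p)=R_n(X)\,G(X)G(X-1)\cdots G(X-p+1)=R_n(X)\begin{pmatrix}1&g\\0&-1\end{pmatrix}.
\]
By \eqref{eq:g},
\[
\begin{pmatrix}1&g\\0&-1\end{pmatrix}\tau Q=\begin{pmatrix}1&2p^2y^{-2}+\eps p^2\cE_2\\0&-\eps p^2\end{pmatrix}=Q\,G(x).
\]
Since $\tau X=X-p$ and $\tau x=x-1$, it follows that
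\[
P\cdot\tau\Phi=R_n(X)\,Q\,G(x)\,R_N(x-1)^{-1}.
\]
Finally, $G(x)R_N(x-1)^{-1}=R_N(x)^{-1}M(N/x)$ by Lemma \ref{lem:contig}.
\end{proof}

Three entries of this matrix equation read
\begin{align}
P_{11}\,\tau\alpha-\mu(z)\alpha&=2z^2\beta-P_{12}\,\tau\gamma,\label{eq:11}\\
P_{11}\,\tau\beta+\mu(-z)\beta&=-P_{12}\,\tau\delta-2z^2\alpha,\label{eq:12}\\
-P_{22}\,\tau\gamma+\mu(z)\gamma&=P_{21}\,\tau\alpha-2z^2\delta.\label{eq:21}
\end{align}
The diagonal entries of $M(z_i)$ are congruent to $1$ and $-1$ modulo $n\cO$. Its off-diagonal entries $\mp2z_i^2$ lie in $n^2\cO$. Expanding the product $P$, we get the following congruences in $\cO$:
\begin{equation}\label{eq:P}
\begin{gathered}
P_{11}\equiv\prod_{i=0}^{p-1}\mu(z_i)\pmod{n^4},\qquad P_{11}\equiv-P_{22}\equiv1\pmod n,\\
-P_{12}\equiv P_{21}\equiv n^2g\pmod{n^3}.
\end{gathered}
\end{equation}

The next proposition is the main step.

\begin{proposition}\label{prop:int}
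We have $\alpha,\delta\in\Lambda^\times$ and $\beta,\gamma\in n^2\Lambda$. Moreover $\alpha\delta\equiv\eps\pmod{n^4\Lambda}$ and $\alpha(0)\equiv1\pmod n$.
\end{proposition}

\begin{proof}
Let $d=\min(v(\alpha),v(\delta))$. The left side of \eqref{eq:12} differs from $2\beta$ by an element of valuation at least $v(\beta)+1$. So it has valuation $v(\beta)$. The right side has valuation at least $d+2\nu$. The same reasoning applies to \eqref{eq:21}. Hence
\begin{equation}\label{eq:off}
v(\beta)\ge d+2\nu,\qquad v(\gamma)\ge d+2\nu .
\end{equation}

By definition, $k!^2s_k(t)$ is a monic polynomial of degree $2k$ in $\Z[t]$. Therefore
\[
v(s_k(X))=-2v(k!),\qquad v(s_k(x))=-2v(k!)-2k .
\]
Put $w=-2v(n!)$. Since $v(n!)=v(N!)+N$, we obtain
\[
v(s_n(X))=v(s_N(x))=w,\qquad v(s_{n-1}(X))=v(s_{N-1}(x))=w+2\nu .
\]
The first rows of $V_n(X)=\Phi V_N(x)$ and $V_N(x)=\Phi^{-1}V_n(X)$ are
\begin{equation}\label{eq:rows}
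\alpha\,s_N(x)=s_n(X)-\beta\,s_{N-1}(x),\qquad\delta\,s_n(X)=\eps\,s_N(x)+\beta\,s_{n-1}(X).
\end{equation}
Taking valuations and using \eqref{eq:off}, we find $d\ge\min(0,d+4\nu)$. As $\nu>0$, this forces $d\ge0$.

Thus $\alpha,\delta\in\Lambda$, and $\beta,\gamma\in n^2\Lambda$ by \eqref{eq:off}. The equation $\alpha\delta=\eps+\beta\gamma$ gives $\alpha\delta\equiv\eps\pmod{n^4\Lambda}$, so $\alpha$ and $\delta$ are units.

Finally, put $y=0$ in the first equation of \eqref{eq:rows}. Since $s_k(0)=1$, we get $\alpha(0)+\beta(0)=s_n(a)$. We have $s_n(a)\equiv1\pmod n$, because $\binom nj=\frac nj\binom{n-1}{j-1}\in n\Z_p$ for $1\le j\le a$.
\end{proof}

\section{The logarithmic derivative of $\Phi$}

Let
\[
\Omega=\Phi^{-1}\Phi'=\eps\begin{pmatrix}\delta\alpha'-\beta\gamma'&\delta\beta'-\beta\delta'\\\alpha\gamma'-\gamma\alpha'&\alpha\delta'-\gamma\beta'\end{pmatrix},
\]
where the derivatives are with respect to $y$. Its trace is zero, because $\det\Phi$ is constant.

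Differentiating \eqref{eq:PhiV} gives $V_n'(X)=\Phi\cdot\bigl(p^{-1}V_N'(x)+\Omega V_N(x)\bigr)$. Apply \eqref{eq:CD} with $k=n$ and with $k=N$. This yields the exact identity
\begin{equation}\label{eq:main}
\begin{split}
(2X+1)S_n(X)={}&\eps\,p\,(2x+1)S_N(x)\\
&+\eps n^2\bigl(2\Omega_{11}\,s_N(x)s_{N-1}(x)+\Omega_{12}\,s_{N-1}(x)^2-\Omega_{21}\,s_N(x)^2\bigr)
\end{split}
\end{equation}
in $\Lambda[1/p]$. It remains to estimate $\Omega$.

\begin{proposition}\label{prop:Omega}
\textup{(a)} For $p\ge3$ we have $\Omega_{12},\Omega_{21}\in n^2\Lambda$ and $\Omega_{11}\in n\Lambda_{p-3}\cap p^{-1}n\Lambda$.

\textup{(b)} For $p\ge5$ we have
\[
\Omega_{11}\equiv2n\cB_1,\qquad\Omega_{12}\equiv\Omega_{21}\equiv-2\eps n^2\cE_3\pmod{n^3\Lambda_{p-5}}.
\]

\textup{(c)} If $a=\frac{p-1}2$, then $\Omega$ vanishes at $y=-p/2$.
\end{proposition}

\begin{proof}
(a) Put $\ell=\alpha'/\alpha\in\Lambda$. By Proposition \ref{prop:int}, $\Omega_{12}$ and $\Omega_{21}$ lie in $n^2\Lambda$, and $\Omega_{11}\equiv\ell\pmod{n^4\Lambda}$.

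The right side of \eqref{eq:11} lies in $n^4\cO$. Insert \eqref{eq:P} and cancel the factor $\mu(z)$, which has valuation $0$. We get
\[
\alpha/\tau\alpha\equiv\prod_{i\ne a}\mu(z_i)\pmod{n^4\Lambda}.
\]
We have $\log\mu(u)=2u-\frac43u^3+\sum_{k\ge4}e_ku^k/k$ with $e_k\in\Z$. Also $n^k/k\in n^4\Z_p$ for $k\ge4$, as $p$ is odd. Taking logarithms and using \eqref{eq:log}, we find
\[
pW\ell\equiv2n\sum_{i\ne a}\frac1{X-i}-\frac43n^3\sum_{i\ne a}\frac1{(X-i)^3}\pmod{n^4\Lambda}.
\]
By \eqref{eq:BE}, and since $W$ is a bijection of $\Lambda$,
\begin{equation}\label{eq:ell}
\Omega_{11}\equiv\ell\equiv2n\cB_1-\tfrac43n^3\cB_3\pmod{p^{-1}n^4\Lambda}.
\end{equation}
Since $\cB_3\in p^{-1}\Lambda$, the term $\frac43n^3\cB_3$ lies in $n\Lambda$, even when $p=3$. By Lemma \ref{lem:BE}, $\cB_1\in\Lambda_{p-3}\cap p^{-1}\Lambda$. So both $\ell$ and $\Omega_{11}$ lie in $n\Lambda_{p-3}\cap p^{-1}n\Lambda$.

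\smallskip
(b) The claim for $\Omega_{11}$ follows from \eqref{eq:ell}, because $\cB_3\in\Lambda_{p-5}$ and $p^{-1}n^4\in n^3\Z_p$.

For the other entries we first show that
\begin{equation}\label{eq:diag}
\alpha\equiv1,\qquad\delta\equiv\eps\pmod{n\Lambda_{p-2}}.
\end{equation}
Write $\alpha=\sum\alpha_iy^i$. We know that $\alpha_0\equiv1\pmod n$ and that $\alpha'=\alpha\ell\in n\Lambda_{p-3}\cap p^{-1}n\Lambda$. For $1\le i\le p-2$ this gives $v(\alpha_i)\ge\nu$. For $i\ge p-1$ we have $v(i)\le i-(p-1)$, and so
\[
v(\alpha_i)\ge\nu-1-v(i)\ge\nu+(p-2)-i .
\]
This proves \eqref{eq:diag} for $\alpha$. The claim for $\delta$ follows from $\delta-\eps\equiv\delta(1-\alpha)\pmod{n^4\Lambda}$.

Now write $\beta=n^2b$ and $\gamma=n^2c$ with $b,c\in\Lambda$. Multiply \eqref{eq:12} and \eqref{eq:21} by $y^2/n^2$ and use \eqref{eq:P}. This gives
\[
y^2(1+\tau)b\equiv y^2g\,\tau\delta-2\alpha,\qquad y^2(1+\tau)c\equiv y^2g\,\tau\alpha-2\delta
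\]
modulo $n\cO$. All terms lie in $\Lambda$, so these congruences hold modulo $n\Lambda$. By \eqref{eq:diag} and \eqref{eq:g}, it follows that
\[
y^2(1+\tau)(b-\eps\cE_2)\in n\Lambda_{p-2},\qquad y^2(1+\tau)(c-\cE_2)\in n\Lambda_{p-2}.
\]
By Lemma \ref{lem:rings}(b),(c), we get $b\equiv\eps\cE_2$ and $c\equiv\cE_2$ modulo $n\Lambda_{p-4}$. Differentiating,
\[
\beta'\equiv-2\eps n^2\cE_3,\qquad\gamma'\equiv-2n^2\cE_3\pmod{n^3\Lambda_{p-5}}.
\]
By \eqref{eq:diag} we have $\alpha',\delta'\in n\Lambda_{p-3}$. Hence, modulo $n^3\Lambda_{p-3}$,
\[
\Omega_{12}=\eps(\delta\beta'-\beta\delta')\equiv\beta',\qquad\Omega_{21}=\eps(\alpha\gamma'-\gamma\alpha')\equiv\eps\gamma' .
\]
This proves (b).

\smallskip
(c) At $y=-p/2$ we have $X=x=-\frac12$. The matrices $R_n(t)$ and $R_N(t)^{-1}$ are polynomials in $t(t+1)$, so their derivatives vanish at $t=-\frac12$. Also $\cE_2'=-2\cE_3$ vanishes at this point by \eqref{eq:half}. So all three factors in \eqref{eq:Phi} have zero derivative there.
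\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Specialize $y$ in \eqref{eq:main} to an element of $p\Z_p$. Then $s_N(x)$, $s_{N-1}(x)$ and all elements of $\Lambda_0$ take values in $\Z_p$. So (i) follows from Proposition \ref{prop:Omega}(a), and (ii) follows from Proposition \ref{prop:Omega}(b).

Now let $a=\frac{p-1}2$, with $p$ any odd prime, and put $y_0=-p/2$. Then $\eps=\chi$ and
\[
2X+1=p(2x+1)=2(y-y_0).
\]
By Proposition \ref{prop:Omega}(c) and Lemma \ref{lem:rings}(b), the matrix $\Theta=\Omega/(2(y-y_0))$ has entries in $\Lambda$. Dividing \eqref{eq:main} by $2(y-y_0)$ in the domain $\Lambda[1/p]$, we obtain
\begin{equation}\label{eq:main2}
S_n(X)=\chi S_N(x)+\chi n^2\bigl(2\Theta_{11}\,s_N(x)s_{N-1}(x)+\Theta_{12}\,s_{N-1}(x)^2-\Theta_{21}\,s_N(x)^2\bigr).
\end{equation}
This identity may be evaluated at any point of $p\Z_p$, including $y_0$.

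If $p\ge5$, the entries of $\Omega$ lie in $n\Lambda_1$ by Proposition \ref{prop:Omega}(a). So those of $\Theta$ lie in $n\Lambda_0$ by Lemma \ref{lem:rings}(b), and (iii) follows.
\end{proof}

For the rest of the paper we keep $a=\frac{p-1}2$ and $y_0=-p/2$. Evaluating \eqref{eq:PhiV} at $y_0$ and using Proposition \ref{prop:int}, we obtain
\begin{equation}\label{eq:prod}
J_{pN}J_{pN-1}\equiv\chi\,J_NJ_{N-1}\pmod{(pN)^2}
\end{equation}
for all odd $p$ and all $N\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $p\ge5$ this is Theorem \ref{thm:C}(iii) with $x=-\frac12$.

Let $p=3$. Proposition \ref{prop:Omega}(a) and Lemma \ref{lem:rings}(b) give $\Theta_{12},\Theta_{21}\in n^2\Lambda$ and $\Theta_{11}\in\frac n3\Lambda$. By \eqref{eq:main2} at $y_0$, it is enough to show that $J_NJ_{N-1}\equiv0\pmod3$ for every $N\ge1$.

If $3\mid k$, then \eqref{eq:rec} gives $J_{k+1}\equiv\frac34J_k\equiv0\pmod3$. This settles the case $3\nmid N$, since then $N$ or $N-1$ is congruent to $1$ modulo $3$. The general case follows from \eqref{eq:prod} by induction on $v(N)$.
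\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider the three series
\[
\Omega_{11}-2n\cB_1,\qquad\Omega_{12}+2\chi n^2\cE_3,\qquad\Omega_{21}+2\chi n^2\cE_3 .
\]
By Proposition \ref{prop:Omega}(b), they lie in $n^3\Lambda_1$ if $p\ge7$. If $p=5$, they lie in $n^3\Lambda_0\subset\frac15n^3\Lambda_1$. By Lemma \ref{lem:rings}, their derivatives at $y_0$ lie in $n^3\Z_p$ in the first case and in $\frac15n^3\Z_p$ in the second.

We have $\Theta(y_0)=\frac12\Omega'(y_0)$, $\cB_1'=-\cB_2$ and $\cE_3'=-3\cE_4$. So \eqref{eq:half} gives
\[
\Theta_{11}(y_0)\equiv-14\,n\,\zeta_p(3),\qquad\Theta_{12}(y_0)\equiv\Theta_{21}(y_0)\equiv96\,\chi\,n^2L_p(4),
\]
modulo $n^3$ if $p\ge7$ and modulo $n^3/5$ if $p=5$. Substituting these values in \eqref{eq:main2} at $y_0$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The classical Kummer congruences for Bernoulli and Euler numbers give $\zeta_p(3)\equiv\frac13B_{p-3}\pmod p$ for $p\ge5$. For $p\ge7$ they give
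\[
\zeta_p(3)\equiv\frac{B_{2p-4}}{2p-4}-\frac{2B_{p-3}}{p-3}\pmod{p^2},\qquad2L_p(4)\equiv E_{p-5}\pmod p .
\]

For (i), take $N=1$ in Theorem \ref{thm:B}. Since $S_1=J_0=1$ and $J_1=\frac34$, we get
\[
S_p\equiv\chi-21\chi\,\zeta_p(3)\,p^3+42\,L_p(4)\,p^4\pmod{p^5},
\]
and (i) follows.

For (ii), take $N=p^{r-1}$. By \eqref{eq:prod}, $J_NJ_{N-1}\equiv\frac34\chi^{r-1}\pmod p$. Both $4r$ and $5r-1$ are at least $3r+1$. So Theorem \ref{thm:B} gives
\[
S_{p^r}-\chi S_{p^{r-1}}\equiv-21\chi^r\zeta_p(3)\,p^{3r}\equiv-7\chi^rB_{p-3}\,p^{3r}\pmod{p^{3r+1}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Apery} R. Ap\'ery, \emph{Interpolation de fractions continues et irrationalit\'e de certaines constantes}, Bull. Sect. Sci. C.T.H.S. \textbf{3} (1981), 37--53.

\bibitem{Beukers} F. Beukers, \emph{Irrationality of some $p$-adic $L$-values}, Acta Math. Sin. (Engl. Ser.) \textbf{24} (2008), 663--686.

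\bibitem{Dwork} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. \textbf{105} (1983), 115--156.

\bibitem{KW} K. Kimoto and M. Wakayama, \emph{Ap\'ery-like numbers arising from special values of spectral zeta functions for non-commutative harmonic oscillators}, Kyushu J. Math. \textbf{60} (2006), 383--404.

\bibitem{LS} Y.-T. Li and Z.-H. Sun, \emph{Weighted bilinear identities and supercongruences for Ap\'ery-like polynomials}, arXiv:2609.28098.

\bibitem{Liu} J.-C. Liu, \emph{A generalized supercongruence of Kimoto and Wakayama}, J. Math. Anal. Appl. \textbf{467} (2018), 15--25.

\bibitem{LOS} L. Long, R. Osburn and H. Swisher, \emph{On a conjecture of Kimoto and Wakayama}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4319--4327; arXiv:1404.4723.

\bibitem{ZHSun} Z.-H. Sun, \emph{Generalizations of the Christoffel--Darboux formula and congruences involving Ap\'ery-like numbers}, arXiv:2608.13192.

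\bibitem{ZWSun} Z.-W. Sun, \emph{Supercongruences involving dual sequences}, Finite Fields Appl. \textbf{46} (2017), 179--216.

\bibitem{WW} C. Wang and S.-J. Wang, \emph{On a conjectural supercongruence involving the dual sequence $s_n(x)$}, arXiv:2506.18287.

\end{thebibliography}

\end{document}
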